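\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\kvg}{\kk[V]^G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\svg}{\mathcal S_{V,G}}
\newcommand{\HH}[3]{\operatorname{H}^{#1}_{#2}(#3)}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cod}{\operatorname{codim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{Separating invariants and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dufresne and Jeffries showed that if $d+r-1$ invariants separate the orbits
of a finite group acting linearly on a $d$-dimensional vector space, then
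each isotropy subgroup is generated by elements whose fixed spaces have
codimension at most $r$. Earlier proofs rest on the local cohomology of
subspace arrangements or on Grothendieck's connectedness theorem. We give a
proof of about a page, valid in every characteristic, whose deepest
ingredient is Macaulay's unmixedness theorem. It works by shrinking the
separating variety to a complete intersection that has the same number of
equations and is still stable under the isotropy subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Invariants are often wanted only for telling orbits apart, and this may take
far fewer of them than are needed to generate the ring of invariants. Derksen
and Kemper \cite{DK} introduced separating sets to capture the difference.
This note is about how small a separating set can be.

Let $\kk$ be an algebraically closed field of any characteristic, and let a
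finite group $G$ act linearly on a $\kk$-vector space $V$ of dimension $d$. A
subset of $\kvg$ is a \emph{separating set} if any two points in different
orbits are distinguished by one of its elements. Every set of algebra
generators of $\kvg$ has this property. We call $\sigma\in G$ an
\emph{$r$-reflection} if its fixed space $V^\sigma$ has codimension at most
$r$.

Serre \cite{Ser} proved that $\kvg$ can be a polynomial ring only if all
isotropy subgroups are generated by $1$-reflections. Using Hartshorne's
connectedness theorem \cite{Har}, Dufresne \cite{Duf} showed that a separating
set of size $d$ already forces $G$ to be generated by $1$-reflections. Both
statements are contained in the main result of Dufresne and Jeffries
\cite{DJ}:

\begin{thm*}
Suppose that $d+r-1$ invariants form a separating set. Then all isotropy
subgroups $G_U$, including $G$ itself, are generated by $r$-reflections.
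\end{thm*}

The proof in \cite{DJ} goes through poset homology and the spectral sequence
of \`Alvarez Montaner, Garc\'ia L\'opez, and Zarzuela \cite{AGZ} for local
cohomology supported in a subspace arrangement. A shorter route is to quote
Grothendieck's connectedness theorem \cite[Expos\'e~XIII]{SGA2}. This is done
for $G$ itself in \cite[Proposition~3.2]{DJ} and, for actions on varieties, by
Reimers \cite{Rei}; applied at other points, that theorem also handles
isotropy subgroups. The difficulty then sits in the quoted theorem, whose
usual proof uses completion, local cohomology, and Hartshorne--Lichtenbaum
vanishing. Kemper's survey \cite{Kem} has a self-contained proof of Dufresne's
result, but it too turns to Grothendieck's theorem for $r>1$.

Here we show that the full theorem needs no more than the case $r=1$ does: the
Nullstellensatz, prime avoidance, Krull's height theorem, and Macaulay's
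unmixedness theorem. A separating set of size $m$ gives $m$ equations for the
graph of the action. If $m=d$, they define a complete intersection, and a
short calculation applies. If $m>d$, we alter the equations one at a time,
keeping them invariant, until they define a complete intersection
\emph{inside} the graph. By symmetry this smaller variety has a component in
every sheet of the graph, so the same calculation applies to it.

The two ring-theoretic devices involved are not new. The calculation
(Lemma~\ref{hartshorne}) is the familiar proof of Hartshorne's theorem. The
passage to a smaller complete intersection is taken from the proof of
Grothendieck's theorem in prime characteristic by big Cohen--Macaulay
algebras, in Huneke's survey \cite{Hun} (see also Hochster and Huneke
\cite{HH}). Huneke notes there that the Cohen--Macaulay case is easy, and his
argument is the closest one to ours that we know. What we add is an
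equivariant form of that passage (Lemma~\ref{shrink}) and its application to
separating sets. In \cite{Hun}, auxiliary ideals must be chosen so that both
halves of a disconnection survive the shrinking. Here the group action ensures
this, and no general connectedness theorem has to be proved.

Section~\ref{Prelims} sets up notation and states the textbook facts that we
use. Section~\ref{Lower} contains the proof, followed by the resulting
numerical bounds.

\section{Preliminaries}\label{Prelims}

\subsection{Isotropy Subgroups}\label{isotropy}

For $U\subseteq V$, let $G_U$ be the group of elements of $G$ that fix $U$
pointwise. Then $G_U=G_w$ for a single point $w$. Indeed, since $\kk$ is
infinite, the span of $U$ contains a point $w$ outside the finitely many
subspaces $V^\sigma$ with $\sigma\notin G_U$.

\subsection{The Separating Variety}\label{sepvar}

Let $\Gamma_\sigma=\{(x,\sigma x)\mid x\in V\}\subseteq V\times V$. The
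\emph{separating variety} is $\svg=\bigcup_{\sigma\in G}\Gamma_\sigma$; its use
for questions of this kind goes back to \cite{Duf}. If $f_1,\dots,f_m$ is a
separating set, then by definition $\svg$ is the common zero set of
\[
g_i(x,y)=f_i(x)-f_i(y),\qquad i=1,\dots,m.
\]

Fix $w\in V$ and put $H=G_w$. Let $(R,\fm)$ be the local ring of $V\times V$
at $(w,w)$. The subspace $\Gamma_\sigma$ passes through $(w,w)$ exactly when
$\sigma\in H$, and we then write $\fp_\sigma\subset R$ for its prime ideal.
The Nullstellensatz gives
\begin{equation}\label{radical}
\sqrt{(g_1,\dots,g_m)R}=\bigcap_{\sigma\in H}\fp_\sigma .
\end{equation}
Since $\Gamma_\sigma\cap\Gamma_\tau$ is a linear subspace isomorphic to
$V^{\sigma^{-1}\tau}$, we have
\begin{equation}\label{height}
\hgt(\fp_\sigma+\fp_\tau)=d+\cod V^{\sigma^{-1}\tau}
\qquad(\sigma,\tau\in H).
\end{equation}
Let $H$ act on $V\times V$ by $\rho\cdot(x,y)=(x,\rho y)$. This action fixes
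$(w,w)$, so it induces an action on $R$. Each $g_i$ is an invariant element of
$\fm$. As $\rho\cdot\Gamma_\sigma=\Gamma_{\rho\sigma}$, the group $H$ permutes
the primes $\fp_\sigma$ transitively.

\subsection{Complete Intersections}

A proper ideal $\fa\subset R$ is a \emph{complete intersection of height $t$}
if it has height $t$ and can be generated by $t$ elements. We use three
standard facts; see \cite[Lemma~3.3, Theorem~10.2, and Corollary~18.14]{Eis}.

\begin{itemize}
\item[(P)] \emph{Prime avoidance.} An ideal contained in a finite union of
prime ideals is contained in one of them.
\item[(K)] \emph{Krull's height theorem.} A prime minimal over an ideal with
$t$ generators has height at most $t$. So if $\fa$ is a complete intersection
of height $t$, all its minimal primes have height $t$; and if $u\in\fm$ lies
in none of them, then $\fa+(u)$ is a complete intersection of height $t+1$.
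\item[(M)] \emph{Macaulay's unmixedness theorem.} Since $R$ is a localization
of a polynomial ring over a field, all associated primes of a complete
intersection $\fa$ of height $t$ have height $t$. So, by (P), every ideal of
height greater than $t$ contains a nonzerodivisor on $R/\fa$.
\end{itemize}

\section{Lower bounds for separating sets}\label{Lower}

We keep the ring $R$ and the group $H$ of Subsection~\ref{sepvar}. The first
lemma shrinks the zero set of $m$ invariant equations to an $H$-stable complete
intersection.

\begin{lem}[{cf.\ \cite{Hun}}]\label{shrink}
Let $g_1,\dots,g_m\in\fm$ be $H$-invariant, with $m\leq\dim R$. Then there is
an $H$-stable complete intersection $\fh$ of height $m$ such that
$g_1,\dots,g_m\in\sqrt{\fh}$.
\end{lem}

\begin{proof}
We induct on $m$, taking $\fh=0$ for $m=0$. Let $\fh'$ be the ideal obtained
for $g_1,\dots,g_{m-1}$. Its minimal primes have height $m-1$, so none of them
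is $\fm$. Divide them into the set $\mathcal A$ of those that contain $g_m$
and the set $\mathcal B$ of those that do not. No member of $\mathcal A$
contains $\fm\cap\bigcap_{Q\in\mathcal B}Q$. By (P), some $s\in\fm$ therefore
lies in every member of $\mathcal B$ and in no member of $\mathcal A$. Both
sets are $H$-stable, so after replacing $s$ by $\prod_{\rho\in H}\rho(s)$ we
may assume that $s$ is invariant. Then the ideal
\[
\fh=\fh'+(g_m+s)
\]
is $H$-stable. Each minimal prime of $\fh'$ contains exactly one of $g_m$ and
$s$, so it contains their product but not their sum. Hence $\fh$ is a complete
intersection of height $m$ by (K), and $g_ms\in\sqrt{\fh'}$. It follows that
$g_m^2=g_m(g_m+s)-g_ms$ lies in $\sqrt{\fh}$, and so does $g_m$.
\end{proof}

\begin{eg}
Let $G=\{\pm1\}$ act on $\kk^2$, with $\operatorname{char}\kk\neq2$ and $w=0$.
The two planes $y=\pm x$ that form $\svg$ are cut out by $g_1=x_1^2-y_1^2$,
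$g_2=x_2^2-y_2^2$, and $g_3=x_1x_2-y_1y_2$. One can take $s=0$ in the first
two steps and $s=x_1x_2+y_1y_2$ in the third. Then $\fh=(g_1,g_2,x_1x_2)$
defines four lines, two in each plane.
\end{eg}

The second lemma is the case of Hartshorne's theorem that we need.

\begin{lem}[{cf.\ \cite{Har}}]\label{hartshorne}
Let $\fh$ be a complete intersection of height $m$, and let $I,J$ be ideals
with $IJ\subseteq\sqrt{\fh}$. If each of $I$ and $J$ is contained in some
minimal prime of $\fh$, then $\hgt(I+J)\leq m+1$.
\end{lem}

\begin{proof}
Suppose that $\hgt(I+J)\geq m+2$. Replacing $I$ and $J$ by powers, we may
assume that $IJ\subseteq\fh$. By (P), choose $u=a+b$, with $a\in I$ and
$b\in J$, outside all minimal primes of $\fh$. By (K), $\fh+(u)$ is a complete
intersection of height $m+1$. It contains both $aJ$ and $aI=(u-b)I$, hence
$a(I+J)$. By (M), it contains $a$. So for some $\theta\in R$,
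\[
a\equiv\theta u,\qquad b\equiv(1-\theta)u \pmod{\fh}.
\]
Since $R$ is local, $\theta$ or $1-\theta$ is a unit. Thus $u$ lies in $I+\fh$
or in $J+\fh$. In either case $u$ lies in a minimal prime of $\fh$, contrary
to its choice.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{main}
Let $r\geq0$. If there is a separating set with at most $d+r-1$ elements, then
$G_U$ is generated by $r$-reflections for every $U\subseteq V$.
\end{thm}

\begin{proof}
Put $m=d+r-1$, and list the separating set as $f_1,\dots,f_m$, adding zeros if
necessary. By Subsection~\ref{isotropy}, $G_U$ equals $H=G_w$ for some $w$.
Let $K$ be the subgroup generated by the $r$-reflections in $H$, and suppose
that $K\neq H$. In the notation of Subsection~\ref{sepvar}, set
\[
I=\bigcap_{\sigma\in K}\fp_\sigma,\qquad
J=\bigcap_{\tau\in H\setminus K}\fp_\tau .
\]
A prime containing $I+J$ contains $\fp_\sigma+\fp_\tau$ for some $\sigma\in K$
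and $\tau\in H\setminus K$. Then $\sigma^{-1}\tau$ is not in $K$, so it is not
an $r$-reflection, and \eqref{height} gives
\begin{equation}\label{large}
\hgt(I+J)\geq d+r+1=m+2 .
\end{equation}
In particular $m\leq\dim R$. Lemma~\ref{shrink} and \eqref{radical} now give
an $H$-stable complete intersection $\fh$ of height $m$ with
$I\cap J\subseteq\sqrt{\fh}$.

Take any minimal prime of $\fh$. It contains $I\cap J$, hence one of the
$\fp_\sigma$. Its translates under $H$ are again minimal primes of $\fh$, and
$H$ permutes the $\fp_\sigma$ transitively. So every $\fp_\sigma$ lies in a
minimal prime of $\fh$, and therefore so do $I$ and $J$. By
Lemma~\ref{hartshorne}, $\hgt(I+J)\leq m+1$, which contradicts \eqref{large}.
The statement about $G$ itself is the case $U=\{0\}$.
\end{proof}

The bounds of \cite[Theorem~3.4 and Corollary~3.5]{DJ} follow at once. By a
\emph{minimal reflecting subspace} we mean a fixed space $W\neq V$ of a
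subgroup of $G$ that is not an intersection of strictly larger fixed spaces of
subgroups.

\begin{cor}\label{bound}
If there is a minimal reflecting subspace $W$ of codimension $r$, then every
separating set, and so every generating set of $\kvg$, has at least $d+r-1$
elements.
\end{cor}

\begin{proof}
Otherwise, by Theorem~\ref{main}, $G_W$ is generated by $(r-1)$-reflections
$\sigma_i$. Then $W=V^{G_W}=\bigcap_iV^{\sigma_i}$, and each $V^{\sigma_i}$ is
strictly larger than $W$.
\end{proof}

\begin{rmk}
Over an arbitrary field, Theorem~\ref{main} holds for sets of invariants that
separate the orbits over the algebraic closure, because extending scalars
changes neither $G_U$ nor $\cod V^\sigma$. Generating sets of $\kvg$ are of
this kind, so the case $r=1$ includes Serre's theorem over any field.
\end{rmk}

\begin{rmk}
In \cite[Theorem~3.4]{DJ}, the bound of Corollary~\ref{bound} is deduced from
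the nonvanishing of $\HH{d+r-1}{\mathcal I(\svg)}{\kk[V\times V]}$. Our proof
does not use this statement, but the same ideals recover it, by the standard
Mayer--Vietoris argument of Brodmann and Rung \cite{BR}.

Let $(R,\fm)$ now be the localization of $\kk[V\times V]$ at the prime of
$\{(x,x)\mid x\in W\}$; its dimension is $n=d+r$. Define $I$ and $J$ as above
from $H=G_W$ and the subgroup $K$ generated by the $(r-1)$-reflections in $H$,
which is proper by the minimality of $W$. Then $\mathcal I(\svg)R=I\cap J$,
and $I+J$ is $\fm$-primary by \eqref{height}. So there is an exact sequence
\[
\HH{n-1}{I\cap J}{R}\longrightarrow\HH{n}{\fm}{R}\longrightarrow
\HH{n}{I}{R}\oplus\HH{n}{J}{R}
\]
with nonzero middle term. Each $\fp_\sigma$ has $d<n$ generators, so
$\HH{n}{\fp_\sigma}{R}=0$. For any ideals $\fa$ and $\fb$, the map
$\HH{n}{\fa}{R}\oplus\HH{n}{\fb}{R}\to\HH{n}{\fa\cap\fb}{R}$ is onto, because
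local cohomology vanishes above $\dim R$. By induction on the number of
primes, the last term of the sequence is zero. The first term is therefore
nonzero, and it is a localization of the module in question.
\end{rmk}

\end{document}
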